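\documentclass[12pt]{amsart}

\newcommand{\sw}[1]{_{(#1)}}
\newcommand{\sco}[1]{_{\langle #1\rangle}}
\newcommand{\eps}{\epsilon}
\newcommand{\ot}{\otimes}
\newcommand{\can}{\mathrm{can}}
\newcommand{\wt}{\widetilde}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title[Doi-Koppinen modules and an idempotent]{Doi-Koppinen modules
for weak bialgebras and the idempotent $\Delta(1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Brzezi\'nski, Caenepeel and
Militaru which identifies Doi-Koppinen data and modules for a weak Hopf
algebra with those for its bialgebroid. Multiplication by $\Delta(1)$ is
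shown to turn the Takeuchi product into a corner of an ordinary tensor
product of algebras, and to preserve and reflect the axioms of a coaction.
The statements about comodule algebras, module coalgebras and modules are
all deduced from these two facts. The proof starts from the axioms, is valid
over any commutative ring, and does not use an antipode.
\end{abstract}
\maketitle

\section{Introduction}
Doi-Koppinen modules \cite{Doi}, \cite{Kop} are modules over an algebra and
comodules over a coalgebra, the two structures being linked by a bialgebra.
B\"ohm \cite{Boh} replaced the bialgebra by a weak bialgebra, and
Brzezi\'nski, Caenepeel and Militaru \cite{BCM} replaced it by a bialgebroid
in the sense of \cite{Tak}, \cite{Lu}. A weak Hopf algebra with bijective
antipode is a bialgebroid \cite{EN}, so both definitions apply to it, and
the main theorem of \cite{BCM}, Theorem~3.11, states that they give
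isomorphic categories of data and of modules. The proof in \cite{BCM}
constructs four functors, checks the axioms for each of them (one check is
left to the reader), and then computes four composites. It uses the
antipode, the separable Frobenius structure of the base algebra $R$, and
identities taken from \cite{BNS}, \cite{Boh} and \cite{CG}.

Parts of this comparison have since been studied by means of monoidal
categories. Schauenburg \cite{Sch} showed that every weak bialgebra over a
field is a bialgebroid, and compared the corresponding categories of modules
and of comodules. B\"ohm, Caenepeel and Janssen \cite{BCJ} described the
monoidal categories of modules and comodules over a commutative ground ring.
Building on this, Walton, Wicks and Won \cite{WWW} gave a new proof, over a
field, that weak comodule algebras are the algebras in the category of
comodules. The splitting of the map $X\ot N\to X\ot_RN$, on which our
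argument also rests, is well known from this literature; see \cite{Szl},
\cite[Remark~3.8]{BCM} and \cite[Remark~5.2]{Sch}. For a description of the
Takeuchi product over a separable Frobenius base related to the one used
below, see \cite{BGL}.

In this paper we prove the whole theorem directly from the axioms of a weak
bialgebra. The correspondences are those of \cite{BCM}, and our contribution
is the argument, which is shorter for three reasons. First, a single
equivalence, Proposition~\ref{prop.coaction}, handles the coaction of a
comodule algebra, the coproduct of a module coalgebra and the coaction of a
Doi-Koppinen module. It is stated for a bijection between linear maps, so no
inverse functors have to be checked. Second, the Takeuchi product is
identified with a corner algebra, which takes care of all the conditions
involving products. Third, the map from $R$ to a weak comodule algebra is
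multiplicative simply because the coaction is injective. We need neither an
antipode, nor the Frobenius property of $R$, nor a monoidal structure on
comodules.

\section{Preliminaries}
\subsection{Notation}
We work over a commutative ring $k$ and write $\ot$ for $\ot_k$. No flatness
or finiteness is assumed. The symbol $V$ also stands for the identity map of
$V$. Algebras, algebra maps and modules are unital, but a
\emph{multiplicative} map need not preserve $1$. A tensor product of algebras
acts factorwise on a tensor product of modules. Coproducts and left coactions
are written $c\mapsto c\sw1\ot c\sw2$ and $m\mapsto m\sco{-1}\ot m\sco0$.

For an algebra $R$, an \emph{$R$-ring} $(A,s)$ is an algebra $A$ with an
algebra map $s:R\to A$, and an \emph{$R$-coring} is a coalgebra $C$ in the
category of $R$-bimodules. A left comodule of such a $C$ is a left $R$-module
$N$ with a coassociative and counital left $R$-linear map $N\to C\ot_RN$.

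\subsection{Weak bialgebras and their bialgebroids}\label{sec.wba}
Throughout, $H$ is a \emph{weak bialgebra}. Thus $H$ is an algebra and a
coalgebra, its coproduct $\Delta$ is multiplicative, and the counit $\eps$ and
the idempotent $E=\Delta(1)=1\sw1\ot1\sw2$ satisfy
\begin{gather}
\eps(xyz)=\eps(xy\sw1)\eps(y\sw2z)=\eps(xy\sw2)\eps(y\sw1z),\label{ax.counit}\\
(\Delta\ot H)(E)=(E\ot1)(1\ot E)=(1\ot E)(E\ot1).\label{ax.unit}
\end{gather}
Put
\[
\Pi(h)=\eps(1\sw1h)1\sw2,\qquad t(h)=1\sw1\eps(1\sw2h),\qquad R=\Pi(H).
\]
The next lemma lists the standard facts about $H$ that we use (cf.\
\cite{BNS}, \cite[Section~4]{Sch}, \cite{BCJ}).

\begin{lemma}\label{lem.basic}
The map $\Pi$ is a projection, $R$ is a subalgebra of $H$, and $E\in H\ot R$.
The restriction of $t$ to $R$ is an anti-algebra map whose image commutes
with $R$. For all $g,h\in H$ and $r\in R$,
\begin{gather}
\eps(g\Pi(h))=\eps(gh)=\eps(gt(h)),\qquad
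\Pi(g\Pi(h))=\Pi(gh)=\Pi(gt(h)),\label{eq.absorb}\\
\begin{gathered}
\Delta(r)=(r\ot1)E=E(r\ot1),\\
\Delta(t(r))=(1\ot t(r))E=E(1\ot t(r)),
\end{gathered}\label{eq.delta}\\
E(t(r)\ot1)=E(1\ot r),\qquad t(1\sw2)1\sw1=1.\label{eq.split}
\end{gather}
\end{lemma}

\begin{proof}
The first half of \eqref{eq.absorb} is \eqref{ax.counit} with $y=1$, and the
second half follows on replacing $g$ by $1\sw1g$. In particular $\Pi^2=\Pi$.
Applying $\eps$ to the middle factor of \eqref{ax.unit} gives
$E=(H\ot\Pi)(E)$. Applying $x\mapsto\eps(xr)$ to the first or to the third
factor gives \eqref{eq.delta}. Hence $\Delta(gr)=g\sw1r\ot g\sw2$ and
$\Delta(gt(r))=g\sw1\ot g\sw2t(r)$, so that, by counitality and
\eqref{eq.absorb},
\[
gr=\eps(g\sw1r)g\sw2,\qquad gt(r)=g\sw1\eps(g\sw2r).
\]
Thus $E(t(r)\ot1)$ and $E(1\ot r)$ are both equal to
$1\sw1\eps(1\sw2r)\ot1\sw3$. Also $t(1\sw2)1\sw1=(H\ot\eps)(E^2)=1$, which
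proves \eqref{eq.split}.

Clearly $\Pi(1)=t(1)=1$. For $g\in R$ we have
$gr=\eps(1\sw1gr)1\sw2=\Pi(gr)$, so $R$ is a subalgebra. Let $r'\in R$.
Applying $x\mapsto\eps(xr')$ to the second factor of $(r\ot1)E=E(r\ot1)$ gives
$rt(r')=t(r')r$. Finally, \eqref{eq.split} yields
$E(t(r)t(r')\ot1)=E(1\ot r'r)=E(t(r'r)\ot1)$, and applying $H\ot\eps$ gives
$t(r)t(r')=t(r'r)$.
\end{proof}

Every left $H$-module $X$ is therefore an $R$-bimodule, with
$r\cdot x\cdot r'=rt(r')x$. By \eqref{eq.absorb}, $R$ is a left $H$-module
with $h\triangleright r=\Pi(hr)$. The resulting bimodule is the regular one,
since $r'\triangleright r=r'r$ and $t(r')\triangleright r=\Pi(rt(r'))=rr'$.

For a left $R$-module $N$, the kernel of the projection
$\can:X\ot N\to X\ot_RN$ is spanned by the elements $(t(r)\ot1-1\ot r)w$, with
$r\in R$ and $w\in X\ot N$. In particular, for an $R$-ring $(A,s)$, the
kernel of $\can:H\ot A\to H\ot_RA$ is the right ideal $J$ generated by all
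$t(r)\ot1-1\ot s(r)$. The \emph{Takeuchi product} $H\times_RA$ consists of
the elements $\can(v)$ such that $\can(v(t(r)\ot1))=\can(v(1\ot s(r)))$ for
all $r\in R$. In other words,
\begin{equation}\label{eq.tak}
\can(v)\in H\times_RA\quad\Longleftrightarrow\quad vJ\subseteq J.
\end{equation}
The rule $\can(v)\can(w)=\can(vw)$ makes $H\times_RA$ an algebra, and makes
$X\ot_RM$ a left module over it for every left $A$-module $M$.

The \emph{$R$-bialgebroid associated to $H$} has as source the inclusion
$R\subseteq H$, as target $t|_R$, as coproduct $\wt\Delta=\can\circ\Delta$,
and as counit $\Pi$. Since $t\circ\Pi=t$ by \eqref{eq.absorb}, this is the
structure of \cite[Proposition~3.1]{BCM} when $H$ has a bijective antipode.
The bialgebroid axioms will be recovered in Remark~\ref{rem.bialgebroid}.

\subsection{The two kinds of Doi-Koppinen data}
We recall the definitions of \cite{Boh} and \cite{BCM}, in the left-left form
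used in \cite{BCM}.

\begin{definition}\label{def.weak}
(1) A \emph{weak comodule algebra} is an algebra $A$ with a multiplicative
coaction $\lambda:A\to H\ot A$ such that
\begin{equation}\label{eq.A}
(H\ot\lambda)(\lambda(1))=(1\ot\lambda(1))(E\ot1).
\end{equation}

(2) A \emph{weak module coalgebra} is a left $H$-module $C$ with a coalgebra
structure $(\Delta_C,\eps_C)$ such that, for all $g,h\in H$ and $c\in C$,
\begin{gather}
\Delta_C(hc)=\Delta(h)\Delta_C(c),\label{eq.C1}\\
\eps_C(hgc)=\eps(hg\sw2)\eps_C(g\sw1c).\label{eq.C2}
\end{gather}

(3) For such $A$ and $C$, the triple $(H,A,C)$ is a \emph{weak Doi-Koppinen
datum}. A \emph{weak Doi-Koppinen module} for it is a left $A$-module $M$
with a coaction $\rho:M\to C\ot M$ such that $\rho(am)=\lambda(a)\rho(m)$.
\end{definition}

\begin{definition}\label{def.R}
(1) A \emph{comodule algebra over $R$} is an $R$-ring $(A,s)$ with a coaction
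$\wt\lambda:A\to H\ot_RA$ of the $R$-coring $H$ which is an algebra map into
$H\times_RA$.

(2) A \emph{module coalgebra over $R$} is a left $H$-module $C$ with
$H$-linear maps $\wt\Delta_C:C\to C\ot_RC$ and $\wt\eps_C:C\to R$ which make
it an $R$-coring. Here $h\in H$ acts on $C\ot_RC$ as $\wt\Delta(h)$.

(3) For such $A$ and $C$, the triple $(H,A,C)$ is a \emph{Doi-Koppinen datum
over $R$}. A \emph{Doi-Koppinen module over $R$} for it is a left $A$-module
$M$ with a coaction $\wt\rho:M\to C\ot_RM$ of the $R$-coring $C$ such that
$\wt\rho(am)=\wt\lambda(a)\wt\rho(m)$.
\end{definition}

In each case the morphisms are the linear maps preserving all the structure,
including the map $s$ in Definition~\ref{def.R}(1). A morphism of data is a
pair formed by a morphism of comodule algebras and a morphism of module
coalgebras. The two categories of data are denoted by $\mathcal{WDK}(H)$ and
$\mathcal{DK}_R(H)$.

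\section{Tensor products over the base algebra}
In this section we compare products, counits and coactions over $k$ and over
$R$. Let $X$ be a left $H$-module and $N$ a left $R$-module. Since $R$ is a
direct summand of $H$, the algebras $H\ot R$ and $H\ot H\ot R$ embed in
$H\ot H$ and $H\ot H\ot H$. Hence $E$ acts on $X\ot N$, and the identities
of Section~\ref{sec.wba} can be used for this action. We view $X\ot N$ and
$X\ot_RN$ as left $R$-modules through the first factor.

\begin{proposition}\label{prop.corner}
{\rm (1)} The map
\[
\sigma:X\ot_RN\to X\ot N,\qquad x\ot_Rn\mapsto E(x\ot n),
\]
is a section of $\can$ with image $E(X\ot N)$. It is left $R$-linear, and
natural in $X$ and $N$.

{\rm (2)} Let $(A,s)$ be an $R$-ring and $p=(H\ot s)(E)$. Then $\sigma$ restricts
to an isomorphism from $H\times_RA$ onto the algebra $p(H\ot A)p$ with unit
$p$. Moreover, for every left $A$-module $M$,
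\begin{equation}\label{eq.product}
\sigma(uz)=\sigma(u)\sigma(z),\qquad u\in H\times_RA,\quad z\in X\ot_RM.
\end{equation}
\end{proposition}

\begin{proof}
1) By the first equation in \eqref{eq.split}, $E$ annihilates the kernel of
$\can$, so $\sigma$ is well defined. By the second,
$1\sw1x\ot_R1\sw2n=t(1\sw2)1\sw1x\ot_Rn=x\ot_Rn$, so $\sigma$ is a section.
It is left $R$-linear because $E$ commutes with $r\ot1$. The other assertions
are clear.

2) By part 1), $J=\{w\in H\ot A\mid pw=0\}=(1-p)(H\ot A)$. Let $u\in H\ot_RA$
and $v=\sigma(u)$, so that $u=\can(v)$ and $pv=v$. Condition \eqref{eq.tak}
now reads $pv(1-p)=0$, that is, $v\in p(H\ot A)p$. When it holds,
$\sigma(uz)=\sigma(\can(v\sigma(z)))=pv\sigma(z)=v\sigma(z)$. This is
\eqref{eq.product}, and the case $X=H$, $M=A$ shows that $\sigma$ is
multiplicative on $H\times_RA$.
\end{proof}

Call a linear map $f:V\to X\ot N$ \emph{normalised} if its image lies in
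$E(X\ot N)$. By Proposition~\ref{prop.corner}(1), the formulae
\begin{equation}\label{eq.tilde}
\wt f=\can\circ f,\qquad f=\sigma\circ\wt f
\end{equation}
give a bijection between normalised maps $f$ and arbitrary linear maps
$\wt f:V\to X\ot_RN$. If $V$ is a left $R$-module, then $f$ is $R$-linear
exactly when $\wt f$ is. All coproducts and coactions will be matched by
\eqref{eq.tilde}. Counits are matched as follows.

\begin{proposition}\label{prop.counit}
Let $C$ be a left $H$-module. The formulae
\begin{equation}\label{eq.eps}
\wt\eps_C(c)=\eps_C(1\sw1c)1\sw2,\qquad \eps_C=\eps\circ\wt\eps_C
\end{equation}
give a bijection between linear maps $\eps_C:C\to k$ satisfying \eqref{eq.C2}
and $H$-linear maps $\wt\eps_C:C\to R$. As maps $C\ot_RN\to N$ and
$X\ot_RC\to X$ respectively,
\begin{equation}\label{eq.counits}
(\eps_C\ot N)\circ\sigma=\wt\eps_C\ot_RN,\qquad
(X\ot\eps_C)\circ\sigma=X\ot_R\wt\eps_C.
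\end{equation}
\end{proposition}

\begin{proof}
Consider the following relation between linear maps $\eps_C:C\to k$ and
$\wt\eps_C:C\to R$:
\begin{equation}\label{eq.pair}
\eps_C(hc)=\eps(h\wt\eps_C(c))\qquad\mbox{for all }h\in H,\ c\in C.
\end{equation}
It implies $\eps_C(1\sw1hc)1\sw2=\Pi(h\wt\eps_C(c))$. Taking $h=1$ in these
two equations gives \eqref{eq.eps}, and then the second one says that
$\wt\eps_C$ is $H$-linear. Together with \eqref{ax.counit}, the relation also
implies \eqref{eq.C2}. Conversely, if $\eps_C$ satisfies \eqref{eq.C2} and
$\wt\eps_C$ is defined by \eqref{eq.eps}, then \eqref{eq.pair} is the case
$g=1$ of \eqref{eq.C2}. If $\wt\eps_C$ is $H$-linear and
$\eps_C=\eps\circ\wt\eps_C$, then \eqref{eq.pair} holds because
$\eps\circ\Pi=\eps$. This establishes the bijection.

The first equation in \eqref{eq.counits} is immediate from \eqref{eq.eps}.
The second holds since $1\sw1\eps_C(1\sw2c)=t(\wt\eps_C(c))$ by
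\eqref{eq.pair}.
\end{proof}

Any linear map $\Delta_C:C\to C\ot C$ satisfying \eqref{eq.C1} is normalised
(take $h=1$), and by \eqref{eq.delta} it satisfies
$\Delta_C(rt(r')c)=(r\ot t(r'))\Delta_C(c)$. Thus $\Delta_C$ is left
$R$-linear and $\wt\Delta_C$ is an $R$-bimodule map. In the next proposition
$C$ is not assumed to be a coalgebra, which allows us to apply it to
$\rho=\Delta_C$.

\begin{proposition}\label{prop.coaction}
Let $C$ be a left $H$-module with linear maps $\Delta_C$ and $\eps_C$
satisfying \eqref{eq.C1} and \eqref{eq.C2}, and let $\rho:N\to C\ot N$ be
normalised and left $R$-linear. Then $\rho$ is coassociative and counital with
respect to $(\Delta_C,\eps_C)$ if and only if $\wt\rho$ is so with respect to
$(\wt\Delta_C,\wt\eps_C)$.
\end{proposition}

\begin{proof}
By \eqref{eq.counits},
$(\eps_C\ot N)\circ\rho=(\wt\eps_C\ot_RN)\circ\wt\rho$, so the two counit
conditions coincide. The map
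\[
\tau=(C\ot\sigma)\circ\sigma:C\ot_R(C\ot_RN)\to C\ot C\ot N
\]
is a composite of sections, hence injective. By \eqref{ax.unit} it is induced
by the action of $(1\ot E)(E\ot1)=\Delta(1\sw1)\ot1\sw2$, so
\[
\tau(\wt\Delta_C(c)\ot_Rn)=\Delta(1\sw1)\Delta_C(c)\ot1\sw2n
=(\Delta_C\ot N)(\sigma(c\ot_Rn)).
\]
Naturality of $\sigma$ gives $\tau\circ(C\ot_R\wt\rho)=(C\ot\rho)\circ\sigma$.
Therefore
\begin{align*}
\tau\circ(\wt\Delta_C\ot_RN)\circ\wt\rho&=(\Delta_C\ot N)\circ\rho,\\
\tau\circ(C\ot_R\wt\rho)\circ\wt\rho&=(C\ot\rho)\circ\rho,
\end{align*}
and the two coassociativity conditions are equivalent.
\end{proof}

\begin{remark}\label{rem.bialgebroid}
Take $C=N=H$, $\rho=\Delta_C=\Delta$ and $\eps_C=\eps$, so that
$\wt\eps_C=\Pi$. Proposition~\ref{prop.coaction} and \eqref{eq.counits} show
that $(H,\wt\Delta,\Pi)$ is an $R$-coring, and
Proposition~\ref{prop.corner}(2) shows that $\wt\Delta$ is an algebra map into
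$H\times_RH$. The remaining bialgebroid axioms, $\Pi(1)=1$ and
$\Pi(gh)=\Pi(g\Pi(h))=\Pi(gt(\Pi(h)))$, follow from Lemma~\ref{lem.basic}.
This recovers the fact, due to \cite{EN} and \cite{Sch}, that $H$ is an
$R$-bialgebroid.
\end{remark}

\section{Doi-Koppinen data and modules}
We now apply Proposition~\ref{prop.coaction} three times, with $N=A$, $N=C$
and $N=M$.

\begin{proposition}\label{prop.algebra}
The assignment $\lambda\mapsto\wt\lambda$, together with
\begin{equation}\label{eq.s}
s(r)=\eps(1\sco{-1}r)1\sco0,\qquad\mbox{where }
\lambda(1)=1\sco{-1}\ot1\sco0,
\end{equation}
is an isomorphism from the category of weak comodule algebras to the category
of comodule algebras over $R$.
\end{proposition}

\begin{proof}
1) Let $\lambda$ be a multiplicative coaction on an algebra $A$. We claim that
\eqref{eq.A} holds if and only if there is an algebra map $s:R\to A$ such that
\begin{equation}\label{eq.key}
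\lambda(s(r))=p(r\ot1)\quad\mbox{for all }r\in R,\qquad\mbox{where }
p=(H\ot s)(E),
\end{equation}
and that $s$ is then given by \eqref{eq.s}. Note that, for any linear map $s$,
the element $p$ commutes with $r\ot1$, because $E$ does.

If such an $s$ exists, then $\lambda(1)=p$, and applying $\eps\ot A$ to
\eqref{eq.key} gives \eqref{eq.s}. Moreover
$(H\ot\lambda)(p)=1\sw1\ot p(1\sw2\ot1)$, which is \eqref{eq.A}.

Conversely, assume \eqref{eq.A} and define $s$ by \eqref{eq.s}. Applying
$\eps$ to the middle factor of \eqref{eq.A} gives $\lambda(1)=p$, so $p$ is
idempotent. Applying $x\mapsto\eps(xr)$ to the first factor gives
\eqref{eq.key}. Hence $\lambda(s(1))=\lambda(1)$ and
\[
\lambda(s(r)s(r'))=p(r\ot1)p(r'\ot1)=p(rr'\ot1)=\lambda(s(rr')).
\]
Since $\lambda$ has the left inverse $\eps\ot A$, it follows that $s$ is an
algebra map.

2) Now fix an $R$-ring $(A,s)$. By Proposition~\ref{prop.corner}(2), the
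bijection \eqref{eq.tilde} matches algebra maps $\wt\lambda:A\to H\times_RA$
with algebra maps $A\to p(H\ot A)p$, that is, with multiplicative maps
$\lambda:A\to H\ot A$ such that $\lambda(1)=p$. For such a map, left
$R$-linearity, $\lambda(s(r)a)=(r\ot1)\lambda(a)$, is equivalent to its case
$a=1$, which is \eqref{eq.key}. By Proposition~\ref{prop.coaction} with $C=H$
and $N=A$, the structures of a comodule algebra over $R$ on $(A,s)$ therefore
correspond exactly to the multiplicative coactions satisfying \eqref{eq.key}.
With part 1), this gives the bijection on objects.

3) A morphism of weak comodule algebras is a map of $R$-rings by \eqref{eq.s}.
For any map of $R$-rings $f$ we have
$\sigma\circ(H\ot_Rf)=(H\ot f)\circ\sigma$. As $\sigma$ is injective, the two
colinearity conditions on $f$ are equivalent.
\end{proof}

\begin{proposition}\label{prop.coalgebra}
The assignment $(\Delta_C,\eps_C)\mapsto(\wt\Delta_C,\wt\eps_C)$ is an
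isomorphism from the category of weak module coalgebras to the category of
module coalgebras over $R$.
\end{proposition}

\begin{proof}
Fix a left $H$-module $C$. By \eqref{eq.product} with $A=H$, we have
$\sigma(\wt\Delta(h)z)=\Delta(h)\sigma(z)$ for $z\in C\ot_RC$. Hence
\eqref{eq.tilde} matches maps $\Delta_C$ satisfying \eqref{eq.C1} with
$H$-linear maps $\wt\Delta_C$. Proposition~\ref{prop.counit} matches maps
$\eps_C$ satisfying \eqref{eq.C2} with $H$-linear maps $\wt\eps_C$.
Coassociativity and the left counit law correspond by
Proposition~\ref{prop.coaction} with $N=C$ and $\rho=\Delta_C$, and the right
counit laws correspond by \eqref{eq.counits}.

Let $f:C\to D$ be $H$-linear. Since
$\sigma\circ(f\ot_Rf)=(f\ot f)\circ\sigma$, it preserves the coproducts over
$k$ if and only if it preserves those over $R$. The same holds for the counits
by \eqref{eq.eps}.
\end{proof}

We can now prove the main result. For a weak Hopf algebra with bijective
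antipode it is \cite[Theorem~3.11]{BCM}.

\begin{theorem}
Let $H$ be a weak bialgebra over a commutative ring, with its associated
$R$-bialgebroid structure. Then the categories $\mathcal{WDK}(H)$ and
$\mathcal{DK}_R(H)$ are isomorphic. For corresponding data, the category of
weak Doi-Koppinen modules is isomorphic to the category of Doi-Koppinen
modules over $R$. These isomorphisms leave the underlying $k$-modules and
linear maps unchanged.
\end{theorem}

\begin{proof}
Propositions~\ref{prop.algebra} and \ref{prop.coalgebra} give the first
isomorphism. Fix a datum $(H,A,C)$ and a left $A$-module $M$. A linear map
$\rho:M\to C\ot M$ with $\rho(am)=\lambda(a)\rho(m)$ is normalised and left
$R$-linear: take $a=1$ and $a=s(r)$, and use \eqref{eq.key}. By
\eqref{eq.product},
\[
\sigma(\wt\lambda(a)\wt\rho(m))=\lambda(a)\rho(m)
\]
for every normalised $\rho$. Hence \eqref{eq.tilde} matches the maps $\rho$
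satisfying $\rho(am)=\lambda(a)\rho(m)$ with the maps $\wt\rho$ satisfying
$\wt\rho(am)=\wt\lambda(a)\wt\rho(m)$. By Proposition~\ref{prop.coaction} with
$N=M$, one of these is a coaction if and only if the other is. Finally, an
$A$-linear map $f$ is $R$-linear, so
$\sigma\circ(C\ot_Rf)=(C\ot f)\circ\sigma$, and the two colinearity conditions
on $f$ are equivalent.
\end{proof}

\end{document}
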